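# Short Panels Identify the Distribution of Unobserved Heterogeneity in Structural Dynamic Logit Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies forward-looking logit models whose state variables are the lagged choice, its duration, and continuous covariates that follow a Gaussian autoregression. Every payoff parameter, the discount factor and the mean of the covariates may be individual specific. Their joint distribution with the initial conditions is unrestricted on a compact set of types. We prove that a panel of fixed, finite length point identifies this entire distribution, and hence marginal effects and counterfactuals. We assume no finite mixture, special regressor or completeness condition. In the binary model with a scalar fixed effect in payoffs, eight periods identify the distribution of that effect, the discount factor, and duration dependence at every duration. The proofs recover types from the complex poles of their choice probabilities. A minimum distance estimator is consistent.

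## 1 Introduction

Dynamic structural models are estimated in order to answer counterfactual questions. The answers are averages over agents who differ in tastes, switching costs and patience. The researcher therefore needs the distribution of these differences. In a short panel individual parameters cannot be estimated consistently, and their distribution depends on the initial conditions in an unknown way (Heckman, 1981).

The literature has taken two routes. Random effects methods restrict the distribution, usually to a few types (Keane and Wolpin, 1997; Arcidiacono and Miller, 2011). Fixed effects methods leave it free and eliminate it. Aguirregabiria, Gu and Luo (2018), henceforth AGL, brought the second route to forward-looking models. Their sufficient statistics identify switching costs. They also identify one increment of the duration profile, if that profile eventually becomes flat. These parameters must be common to all agents, and the discount factor is not recovered. Section 3.4 of AGL explains that, for marginal effects and counterfactuals, one must either return to a finite mixture or accept bounds.

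Later work has enlarged the set of identified objects. Aguirregabiria (2023) recovers a price coefficient when prices have a transitory component. Aguirregabiria and Carro (2024) identify certain average marginal effects. For myopic models, Honoré and Weidner (2025) and Dano, Honoré and Weidner (2026) construct moment conditions, and Dobronyi, Gu, Kim and Russell (2025) characterize sharp identified sets. None of these papers identifies the distribution of heterogeneity.

Results on that distribution use variation in covariates. Kasahara and Shimotsu (2009) treat finitely many types under a rank condition. Hu and Shum (2012) treat a scalar continuous type under an injectivity assumption. The closest work is Bunting (2022), who derives injectivity from primitives. His main infinite-horizon theorem uses four periods and $J+1$ continuous covariates to identify one random coefficient for each of $J$ alternatives. It takes the discount factor as known and the other coefficients as common, and it excludes the lagged choice from the state.

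This paper shows that one persistent continuous covariate makes the choice between the two routes unnecessary. The main result, Proposition 2, allows all intercepts, switching costs, duration effects, slopes and the discount factor to vary across agents. It states that a finite number of periods, the same for every distribution of types, identifies their joint distribution with the initial conditions. This is the "maximal heterogeneity" of Browning and Carro (2014), here with forward-looking agents and without their restriction to finitely many types. Proposition 1 shows that eight periods suffice in the binary model of AGL with a scalar fixed effect in payoffs.

The method is to continue choice probabilities to complex values of the covariate, where they have poles. We show that finitely many poles determine the type up to a finite ambiguity, and that finitely many periods reveal the distribution of those poles. Analyticity in covariates was used by Fox, Kim, Ryan and Bajari (2012) and by Bunting (2022). Locating poles with Hankel determinants goes back to Hadamard (1892). The new step is to do this under an unknown mixture.

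The results have two limits. First, we have no formula for the panel length in Proposition 2. Second, payoffs are linear in the covariates, which follow a Gaussian autoregression with an individual intercept. AGL have discrete covariates and do not restrict their relation to the type. Our model therefore does not nest theirs, nor Bunting's.

Section 2 sets out the model, Section 3 the identification results, and Section 4 an estimator. Section 5 concludes. All proofs are in the Appendix.

## 2 Model

In each period agent $i$ selects $y_{it}\in\mathcal Y=\{0,\dots,J\}$, with $J\ge1$. The payoff of alternative $y$ is
$$\Pi_{it}(y)=a_i(y,x_{it})+b_i(y)'z_{it}+\varepsilon_{it}(y).\tag{1}$$
The endogenous state $x_{it}\in\mathcal X$ and the covariates $z_{it}\in\mathbb R^q$, $q\ge1$, evolve as
$$x_{i,t+1}=\phi(y_{it},x_{it}),\qquad z_{i,t+1}=m_i+Rz_{it}+\xi_{i,t+1},\tag{2}$$
where $\phi$ is known. The agent's *type* is $\theta_i=(a_i,b_i,\delta_i,m_i)$, where $\delta_i$ is her discount factor. Through $m_i$, covariates at all dates can be correlated with preferences.

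*ASSUMPTION 1.*

- *(A) The agent knows her type and (2), and maximizes expected discounted payoffs over an infinite horizon.*
- *(B) $\mathcal X$ is finite and contains a state $0$ with $\phi(0,x)=0$ for all $x$. Every state can be reached from $0$ in at most $\bar d$ periods.*
- *(C) $a(0,x)=0$ and $b(0)=0$.*
- *(D) The $\varepsilon_{it}(y)$ are i.i.d. centered type I extreme value, and the $\xi_{it}$ are i.i.d. $N(0,\Sigma)$ with $\Sigma$ positive definite. The two sequences are independent of each other and of $(\theta_i,x_{i1},z_{i1})$. The matrix $R$ is nonsingular with spectral radius below one.*
- *(E) The distribution of $(\theta_i,x_{i1},z_{i1})$ is unrestricted, except that $\theta_i$ lies in a compact set $\Theta$.* ∎

*ASSUMPTION 2. For every $\theta\in\Theta$, every $x$ and all $y\neq j$: (A) $\delta\in(0,1)$; (B) $b(y)\ne b(j)$; (C) the payoff vectors $a(\cdot,\phi(y,x))$ and $a(\cdot,\phi(j,x))$ differ.* ∎

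Assumption 2 says that the future matters, that covariates affect each comparison of alternatives, and that today's choice affects tomorrow's payoffs. Assumption 1(C) is the usual normalization (Magnac and Thesmar, 2002). It can be reached without changing behavior, by subtracting $b(0)'z$ and adding $h(x)-\delta h(\phi(y,x))$ to (1) for a suitable $h$.

The state of AGL, which is the last choice together with its duration capped at a finite value, satisfies Assumption 1(B). Three special cases illustrate Assumption 2(C).

*(a) Entry and exit.* The state is the lagged choice. The condition says that the sunk cost is not zero.

*(b) Brand or occupational choice.* With the lagged choice as the state, the condition holds if switching costs are positive. A scalar covariate is allowed for any $J$.

*(c) Machine replacement* (Rust, 1987). The state is the age of the machine. The condition says that operating costs at each positive age differ from those at age zero.

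We now drop the index $i$. Let $Qf(z)=\mathbb E f(m+Rz+\xi)$. The integrated value function solves
$$V_\theta(x,z)=\ln\sum_{y}\exp\{a(y,x)+b(y)'z+\delta\,QV_\theta(\phi(y,x),\cdot)(z)\}.$$
Write the conditional choice probabilities (CCPs) as
$$P_\theta(y|x,z)=\frac{e^{\tau_\theta(y,x,z)}}{D_\theta(x,z)},\qquad D_\theta(x,z)=\sum_y e^{\tau_\theta(y,x,z)},\qquad \tau_\theta(0,x,z)=0 .$$
Alternative $0$ resets the state, so $V_\theta(x,z)-V_\theta(0,z)=\ln D_\theta(x,z)-\ln D_\theta(0,z)$. This gives the representation of Hotz and Miller (1993):
$$\tau_\theta(y,x,z)=a(y,x)+b(y)'z+\delta\,G_\theta(y,x,z),\tag{3}$$
$$G_\theta(y,x,\cdot)=Q\big[\ln D_\theta(\phi(y,x),\cdot)-\ln D_\theta(0,\cdot)\big].$$

*LEMMA 1. Under Assumptions 1 and 2:*

*(i) $G_\theta$ is bounded on $\mathbb R^q$. The function $\tau_\theta(y,x,\cdot)$ extends to an entire function on $\mathbb C^q$, jointly continuous in $(\theta,z)$ and bounded by $Ce^{C|z|^2}$. For types with the same $m$, $|\tau_\theta-\tau_{\theta'}|$ is at most $C|\theta-\theta'|(1+|z|)$ on $\mathbb R^q$ and at most $C|\theta-\theta'|e^{C|z|^2}$ on $\mathbb C^q$.*

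*(ii) For $y\ne j$, $G_\theta(y,x,\cdot)-G_\theta(j,x,\cdot)$ is not constant.*

*(iii) Two types with the same $m$ and the same CCPs are equal.* ∎

Part (iii) concerns a population without heterogeneity. That linear payoffs can identify the discount factor in such a population is known (Komarova et al., 2018). The difficulty here is that the CCPs of a given type are not observed.

## 3 Identification

### 3.1 Preliminaries

The data are $\{y_{it},x_{it},z_{it}:t\le T\}$ for a random sample of $N$ agents, with $N$ large and $T$ fixed. Three periods of covariates identify $R$ and $\Sigma$. Indeed, $R$ is the only matrix for which $\mathbb E[z_3|z_1,z_2]-Rz_2$ is bounded. The log moment generating function of $z_2-Rz_1$ is then $s'\Sigma s/2+O(|s|)$. We treat both matrices as known.

Let $\mu$ be the distribution of $(\theta,x_1,z_1)$ and $\varphi$ the density of $\xi$. Given $(x_1,z_1)$, a history has density
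$$\int\prod_{t=1}^TP_\theta(y_t|x_t,z_t)\prod_{t=2}^T\varphi(z_t-Rz_{t-1}-m)\;\mu(d\theta|x_1,z_1).\tag{4}$$
As in Kasahara and Shimotsu (2009), covariates vary while the mixing distribution stays fixed. Let $\Theta_m$ be the set of types in $\Theta$ with intercept $m$. Call $\Theta_m$ *$n$-complete* if $\nu=0$ is the only finite signed measure on it such that
$$\int\prod_{t=1}^nP_\theta(y_t|x_t,z_t)\,\nu(d\theta)=0\tag{5}$$
for all choices and covariates, where $x_1=0$ and $x_{t+1}=\phi(y_t,x_t)$.

*LEMMA 2. If every $\Theta_m$ is $n$-complete, then $T\ge n+2$ periods identify $\mu$.* ∎

Completeness with finite $n$ does not follow from analyticity. If a choice probability were $\theta h(z)$, then $n$ periods would reveal only $n$ moments of $\theta$, however rich the covariate. The logit differs because it has poles. In a static model, $1/(1+e^{\alpha+bz})$ has poles at $z=(-\alpha\pm \mathrm i\pi)/b$, and they reveal $(\alpha,b)$. High-order Taylor coefficients in $z$ behave like high powers of the reciprocals of the nearest poles. A single period thus supplies arbitrarily high powers of functions of the type.

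Two lemmas carry this idea to the dynamic model. The first extracts information from such powers despite exponentially smaller errors. We say that $\nu$ *annihilates* $g$ if $\int g\,d\nu=0$.

*LEMMA 3. Let $\nu$ be a finite signed measure on a compact metric space $\mathcal N$. Let $U>0$ and $K\neq0$ be continuous real functions on $\mathcal N$, and let $\psi:\mathcal N\to\mathbb R^p$ be continuous. Let $\mathcal F$ have dense span in $C(\psi(\mathcal N))$. Let $\mathcal G\subset C(\mathcal N)$ be such that no nonzero signed measure on a fiber of $\psi$ annihilates all of $\mathcal G$. Suppose that for some $U_1>0$ and all $f\in\mathcal F$, $g\in\mathcal G$,*
$$\int f(\psi)\,g\,K\,U^n\,d\nu=O(U_1^n)\quad\text{as }n\to\infty .$$
*Then $\nu$ vanishes on $\{U>U_1\}$.* ∎

The second says that the CCPs cannot change to first order while their poles stay in place. Zeros are always counted with multiplicity.

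*LEMMA 4. Fix $x$, $e\in\mathbb R^q$ and $\theta_0\in\Theta$. Suppose that $\tau_{\theta_0}(y,x,\zeta e)-\tau_{\theta_0}(j,x,\zeta e)$ is not a polynomial in $\zeta$ for any $y\ne j$. Let $\theta_n\ne\theta_n'$ have the same intercept $m_n$, and let both converge to $\theta_0$. Suppose that in each bounded disc, $D_{\theta_n}(x,\zeta e)$ and $D_{\theta'_n}(x,\zeta e)$ have the same zeros for all large $n$. Then, for all $y$ and $\zeta$,*
$$\frac{\tau_{\theta_n}(y,x,\zeta e)-\tau_{\theta_n'}(y,x,\zeta e)}{|\theta_n-\theta_n'|}\to0 .\qquad∎$$

### 3.2 Binary choice models

Let $J=q=1$, and let the state be the duration $d\in\{0,1,2,\dots\}$ in alternative $1$, so that $\phi(1,d)=d+1$. We do not cap duration. The systematic payoff of alternative $1$ is
$$\alpha_i+\beta(d)+bz,\qquad\beta(0)=0.\tag{6}$$
Here $\beta(\cdot)$, $b$ and $\delta$ are common and unknown. The function $\beta(d)$ is the combination of sunk cost and return to duration that AGL denote by $\gamma(d)$.

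*PROPOSITION 1. In model (6), maintain Assumption 1 apart from the finiteness requirements in (B). Let $\beta(\cdot)$ be bounded, $\beta(1)\ne0$, $b>0$ and $\delta\in(0,1)$. Let $(\alpha_i,m_i)$ have bounded support, with bounds that need not be known. Then $T\ge8$ periods identify $\delta$, $b$, the whole function $\beta(\cdot)$, and the joint distribution of $(\alpha_i,m_i,d_{i1},z_{i1})$.* ∎

Proposition 4 of AGL shows that conditional likelihood identifies no value of $\beta(\cdot)$ in this model unless the profile eventually becomes flat. With a continuous covariate, no flatness is needed. Even durations longer than the panel are covered, because a forward-looking agent's current response to $z$ reflects payoffs at later durations.

### 3.3 Multinomial choice models

We return to the general model, in which no payoff parameter need be common.

*PROPOSITION 2 (main result). Under Assumptions 1 and 2 there is a finite $T_0$, depending only on $(\Theta,\phi,R,\Sigma)$, such that $T\ge T_0$ periods identify the joint distribution of*
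$$(a_i,\;b_i,\;\delta_i,\;m_i,\;x_{i1},\;z_{i1})$$
*among all distributions with $\theta_i\in\Theta$.* ∎

The distribution may be discrete, continuous or singular. In particular, the researcher need not know which parameters are heterogeneous.

The proof finds discs in the complex plane such that at most $n_0$ types with a given $m$ share the same poles in them. If slightly larger discs contain at most $L_0$ poles of any type, one can take
$$T_0=3+(\bar d+2)(J+1)|\mathcal X|\,(L_0+n_0-1).$$
The numbers $n_0$ and $L_0$ come from a compactness argument, and we do not bound them.

### 3.4 Marginal effects and counterfactuals

*Corollary. Under either proposition, the distribution of every known measurable function of $(\theta_i,x_{i1},z_{i1})$ is identified.* ∎

This covers short-run and long-run price responses, and the behavioral effects of a subsidy or of a new covariate process. It delivers their means, their quantiles, and their association with patience. Counterfactuals that change $\phi$ or $\delta$ can depend on normalization 1(C), just as they do without heterogeneity (Kalouptsidi, Scott and Souza-Rodrigues, 2021).

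The conclusion fails for covariates with finite support. As AGL observe, the data then contain finitely many probabilities, which cannot determine an unrestricted distribution on infinitely many types.

## 4 Estimation

Let $\mathbb P_\mu$ be the distribution of the observed history under $\mu$, and let $\widehat{\mathbb P}_N$ be its empirical counterpart. Let $\rho$ be the bounded Lipschitz metric. Following Wolfowitz (1957), take any $\widehat\mu_N$ with types in $\Theta$ such that
$$\rho(\mathbb P_{\widehat\mu_N},\widehat{\mathbb P}_N)\le\inf_\mu\rho(\mathbb P_\mu,\widehat{\mathbb P}_N)+1/N .$$
It can be chosen with finite support.

*PROPOSITION 3. Under the conditions of Proposition 2, with $R$ and $\Sigma$ known and $T\ge T_0$ fixed, $\widehat\mu_N$ converges weakly to the true distribution almost surely.* ∎

Averages of bounded continuous counterfactual outcomes are therefore estimated consistently. Since identification rests on analytic continuation, convergence may be slow, and we claim no rate.

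## 5 Conclusions

In structural dynamic logit models with a Gaussian autoregressive covariate, a panel of fixed length identifies the joint distribution of individual payoffs, discount factors and initial conditions. Finite mixtures can then serve as approximations rather than as identifying assumptions. Two questions remain open: the smallest sufficient panel length with multidimensional heterogeneity, and the attainable rates for counterfactual averages.

## Appendix. Proofs

We use two classical results on entire functions of one variable.

**(T1)** (Borel, 1897; Yang and Yi, 2003, Chapter 1.) Suppose $\sum_jc_je^{g_j}\equiv0$, with finitely many entire $c_j$ and $g_j$. Then every $c_j\equiv0$ in each of two cases:

- the $c_j$ are constant and no difference $g_j-g_k$, $j\neq k$, is constant;
- the $c_j$ have finite order and no such difference is a polynomial.

**(T2)** (Lemma on the logarithmic derivative; Hayman, 1964, Chapters 2–3.) Let $\mathsf m(r,f)$ be the mean of $\ln^+|f|$ over $|\zeta|=r$. For entire $f\not\equiv0$,
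$$\mathsf m(r,f^{(k)}/f)=O(\ln^+\mathsf m(r,f)+\ln r)$$
outside a set of $r$ of finite measure. Also, for entire $f$, $\mathsf m(r,f)$ is nondecreasing, and $f$ has finite order if $\mathsf m(r,f)=O(r^2)$.

**Proof of Lemma 1.** (i) $V_\theta(x,z)$ is the supremum of expected discounted payoffs over plans that map histories of $(\varepsilon,\xi)$ into choices. We have $\mathbb E|z_t|\le C(1+|z|)$, and $\delta$ is bounded away from one. So the value of each plan is bounded by $C(1+|z|)$ and is Lipschitz in $\theta$ with constant $C(1+|z|)$. Changing the initial $x$ changes that value by at most $C$. The supremum inherits these bounds.

Since $G_\theta(y,x,\cdot)=Q[V_\theta(\phi(y,x),\cdot)-V_\theta(0,\cdot)]$, the claims on $\mathbb R^q$ follow. For complex $z$,
$$|\varphi(s-m-Rz)|=\varphi(s-m-R\operatorname{Re}z)\,\exp\{\tfrac12(R\operatorname{Im}z)'\Sigma^{-1}(R\operatorname{Im}z)\}.$$
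Hence $Q$ maps a function bounded by $A(1+|s|)$ to an entire function bounded by $CAe^{C|z|^2}$. This gives the claims on $\mathbb C^q$. Joint continuity follows by dominated convergence.

(ii) $Q$ is injective on bounded continuous functions. Indeed, $R$ is nonsingular, so $Qf=0$ implies that the Laplace transform of $f\varphi$ vanishes.

Next we show, for any states $s,s'$ and constant $c$, that
$$D_\theta(s,\cdot)=cD_\theta(s',\cdot)\ \Longrightarrow\ c=1\text{ and }\tau_\theta(\cdot,s,\cdot)=\tau_\theta(\cdot,s',\cdot).\tag{A.1}$$
Restrict to a line $z=\zeta e$ on which the slopes $b(k)'e$ are distinct. By (i), exponents belonging to different alternatives differ by an unbounded function. So (T1) forces $e^{\tau_\theta(k,s,\cdot)}=ce^{\tau_\theta(k,s',\cdot)}$ on the line, for each $k$. The case $k=0$ gives $c=1$. Such lines are dense, which proves (A.1).

Suppose the difference in (ii) is constant, and put $s=\phi(y,x)$ and $s'=\phi(j,x)$. By injectivity, $D_\theta(s,\cdot)$ and $D_\theta(s',\cdot)$ are proportional. By (A.1) and (3), for every $k$,
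$$\delta\,[G_\theta(k,s,\cdot)-G_\theta(k,s',\cdot)]=a(k,s')-a(k,s).$$
So $D_\theta(\phi(k,s),\cdot)$ and $D_\theta(\phi(k,s'),\cdot)$ are proportional too, and hence equal by (A.1). The left side is therefore zero, contrary to Assumption 2(C).

(iii) The CCPs and $m$ determine $\tau_\theta$ and $G_\theta$. For $y\ne0$, $G_\theta(y,x,\cdot)$ is bounded and nonconstant, by (i) and by (ii) with $j=0$. It is thus linearly independent of the affine functions, and (3) determines $(a,b,\delta)$. ∎

**Proof of Lemma 2.** We may take $T=n+2$. Two observationally equivalent distributions have the same law of $(x_1,z_1)$. For almost every $(x_1,z_1)$ their densities (4) agree, and by continuity they agree everywhere. Let $\nu$ be the difference of the two conditional laws of $\theta$.

Set $y_1=0$, so that $x_2=0$, and sum over $y_T$. Up to a positive factor free of $\theta$, the product of normal densities in (4) is
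$$\exp\{m'\Sigma^{-1}s-(T-1)m'\Sigma^{-1}m/2\},\qquad s=\sum_{t=2}^T(z_t-Rz_{t-1}).$$
For fixed $z_1,\dots,z_{T-1}$, the vector $s$ ranges over $\mathbb R^q$ as $z_T$ varies. Thus the measure $\nu^*=P_\theta(0|x_1,z_1)\,e^{-(T-1)m'\Sigma^{-1}m/2}\,\nu$ annihilates
$$e^{m'\Sigma^{-1}s}\prod_{t=2}^{T-1}P_\theta(y_t|x_t,z_t)$$
for all $s$ and all $(y_t,z_t)$.

Disintegrate $\nu^*$ along $m$. By uniqueness of Laplace transforms, almost every fiber measure satisfies (5) at all rational covariate values. By continuity it satisfies (5) at all values. These measures vanish, so $\nu=0$. ∎

**Proof of Lemma 3.** Let $\lambda$ be the image of $f(\psi)gK\nu$ under $U$. For large $|t|$,
$$\int\frac{\lambda(du)}{t-u}=\sum_{n\geq0}t^{-n-1}\int u^n\,d\lambda .$$
The series converges on $|t|>U_1$. So the Cauchy transform of $\lambda$ extends analytically across $(U_1,\infty)$, and Stieltjes inversion shows that $\lambda$ vanishes there.

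Hence $\int_{\{U>U_1\}}f(\psi)gK\,d\nu=0$ for $f\in\mathcal F$, and by density for all continuous $f$. Disintegrate $1\{U>U_1\}K\nu$ along $\psi$. Almost every fiber measure annihilates a countable dense subset of $\mathcal G$, and is therefore zero. ∎

**Proof of Lemma 4.** Suppress $x$ and $e$, and write $\tau_y$ and $D$ for the functions of $\zeta$ at $\theta_0$. By Lemma 1(i) and Montel's theorem, it suffices to show that every locally uniform subsequential limit $(\dot\tau_y)_y$ of the quotients is zero. We have $\dot\tau_0=0$ and $|\dot\tau_y|\le Ce^{C|\zeta|^2}$.

The functions $(D_{\theta_n}-D_{\theta_n'})/(|\theta_n-\theta_n'|D_{\theta_n'})$ are eventually holomorphic on any given disc. On circles free of zeros of $D$ they converge uniformly to
$$g=\sum_y\dot\tau_ye^{\tau_y}/D .$$
By the maximum principle, $g$ is entire. It remains to exclude such a divisibility relation. Ritt (1929) and Guo (2019) study questions of this kind; we argue directly.

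Define the matrix $A_{ky}=e^{-\tau_y}(e^{\tau_y})^{(k)}$ for $0\le k,y\le J$. Its entries are polynomials in derivatives of the $\tau_y$, so they are bounded by $Ce^{C|\zeta|^2}$. The $e^{\tau_y}$ are linearly independent by (T1). Their Wronskian is therefore not identically zero, and neither is $\det A$.

Apply Cramer's rule to the equations $\sum_yA_{ky}e^{\tau_y}/D=D^{(k)}/D$. It gives
$$g\det A=\sum_{k=0}^J B_k\,D^{(k)}/D,$$
with $B_k$ entire and bounded by $Ce^{C|\zeta|^2}$. Since $\mathsf m(r,D)\le Ce^{Cr^2}$, (T2) yields $\mathsf m(r,g\det A)=O(r^2)$ outside a set of finite measure. By monotonicity this holds for all large $r$, so $g\det A$ has finite order.

Now apply the second case of (T1) to
$$\sum_y(\dot\tau_y-g)\det A\;e^{\tau_y}=0.$$
We get $\dot\tau_y=g$ for every $y$, and hence $\dot\tau_y=\dot\tau_0=0$. ∎

**Proof of Proposition 1.** The proofs of Lemmas 1(i), 2 and 4 hold for countable $\mathcal X$, with the supremum norm on $a$. Lemma 1(ii) at $x=0$ needs only $\beta(1)\ne0$.

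Take two candidate values of $(\beta,b,\delta)$. Let $\Theta$ consist of the corresponding types, with $(\alpha,m)$ in a box that contains both supports. Each $\Theta_m$ is the union of two arcs, identical or disjoint, parametrized by $\alpha$ in a compact interval $I$. We show that $\Theta_m$ is 6-complete. By Lemma 2, observationally equivalent candidates then have the same distribution of types, and hence the same common parameters. Write $\tau_\theta(d,z)$ for $\tau_\theta(1,d,z)$.

*Step 1: the pair $\tau_\theta(0,\cdot),\tau_\theta(1,\cdot)$ determines the type.* The pair determines $G_\theta(1,0,\cdot)$, which is bounded and nonconstant. So (3) at $d=0$ determines $(\alpha,b,\delta)$.

Suppose $\tau_\theta(d,\cdot)$ is known. By (3) and injectivity of $Q$, so is $\beta(d)/\delta+\ln D_\theta(d+1,\cdot)$. The second term tends to zero as $z\to-\infty$. Hence $\beta(d)$ and $\tau_\theta(d+1,\cdot)$ are known, and induction completes the step.

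*Step 2: finite sets of types.* Let $\tau_1,\dots,\tau_p$ be distinct entire functions, real on $\mathbb R$. Suppose $\tau_j(z)-b_jz$ is bounded on $\mathbb R$, with all $b_j$ of one strict sign. We claim that the functions $1/(1+e^{\tau_j})$ are linearly independent.

Modulo constants, the $\tau_j$ generate a free abelian group. Take a basis $g=(g_1,\dots,g_k)$ made of integer combinations of the $\tau_j$. Write $\tau_j=\kappa_j+n_j'g$, with $\kappa_j$ real and $n_j\in\mathbb Z^k$. By (T1), the functions $e^{n'g}$, $n\in\mathbb Z^k$, are linearly independent. A relation $\sum_j c_j/(1+e^{\tau_j})=0$ therefore remains valid when the $e^{g_l}$ are replaced by indeterminates.

The vector $s$ of asymptotic slopes of $g$ satisfies $n_j's=b_j$. Perturb $s$ so that the numbers $\lambda_j=n_j's$ keep their sign and differ whenever the $n_j$ differ. Substituting $st$ for $g$ gives
$$\sum_jc_j/(1+e^{\kappa_j+\lambda_jt})=0,$$
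where the pairs $(\kappa_j,\lambda_j)$ are distinct. If some $c_j\ne0$, choose such a $j$ with the largest $|\lambda_j|$. Its pole $(-\kappa_j+\mathrm i\pi)/\lambda_j$ belongs to no other nonzero term, a contradiction. This proves the claim.

Let $\mathcal G$ be the family of functions $\theta\mapsto P_\theta(1|0,z)P_\theta(0|1,z')$. Apply the claim first in $z$ and then in $z'$, and use Step 1. It follows that no nonzero measure on a finite subset of $\Theta_m$ annihilates $\mathcal G$.

*Step 3: dependence on $\alpha$.* Let $W=V_\theta-V^0$, where $V^0$ is the value function when $a=0$. Let $p(z)=1/(1+e^{-bz})$. Then $W$ is bounded and solves
$$W(d,z)=\ln\big\{(1-p(z))e^{\delta QW(0,\cdot)(z)}+p(z)e^{\alpha+\beta(d)+\delta QW(d+1,\cdot)(z)}\big\}.$$
On the complex Banach space of bounded continuous functions, the right side is holomorphic in $(W,\alpha)$ near real points. At those points its derivative in $W$ has norm at most $\delta$. By the implicit function theorem, $W$ is holomorphic in $\alpha$ near $I$.

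So along each arc, $D_\theta(0,\zeta)$ is holomorphic in $(\zeta,\alpha)$, and $\partial_\alpha\tau_\theta$ is bounded for real $z$. Differentiating (3) gives
$$\partial_\alpha\tau_\theta(0,\cdot)=1+\delta Q\big[P_\theta(1|1,\cdot)\,\partial_\alpha\tau_\theta(1,\cdot)-P_\theta(1|0,\cdot)\,\partial_\alpha\tau_\theta(0,\cdot)\big].$$
This tends to $1$ as $Rz\to-\infty$. In particular,
$$\partial_\alpha\tau_\theta(0,\cdot)\not\equiv0.\tag{A.2}$$

Call a zero $(w,\alpha)$ of $D_\theta(0,\cdot)$ *regular* if, near it, the function equals $(\zeta-w(\alpha))^M$ times a nonvanishing factor, with $w(\cdot)$ holomorphic and $w'\ne0$. Consider any zero $(w_0,\alpha_0)$. By Weierstrass preparation and Puiseux's theorem, the nearby zeros form finitely many branches, which are distinct for $\alpha\neq\alpha_0$. Each branch is either identically $w_0$ or has nonzero derivative for $\alpha\ne\alpha_0$ close to $\alpha_0$. So all nearby zeros with $w\ne w_0$ are regular.

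Let $E$ be the set of values $w$ of the irregular zeros, over both arcs and all $\alpha\in I$. By compactness, $E$ has finitely many points in every bounded set.

*Step 4: an accessible regular pole.* Suppose $\nu\ne0$ satisfies (5) with $n=6$, and let $S$ be its support. The choices $(0,0,0,0,1,0)$ give
$$\int g(\theta)\prod_{t=1}^4\frac1{D_\theta(0,\zeta_t)}\,\nu(d\theta)=0\qquad(g\in\mathcal G)\tag{A.3}$$
for real $\zeta_t$. By Step 2, $S$ is infinite.

Let $Z$ be the set of zeros of the functions $D_\theta(0,\cdot)$, $\theta\in S$. It is closed, symmetric under conjugation and disjoint from $\mathbb R$. Let $\Omega$ be the component of $\mathbb C\setminus Z$ that contains $\mathbb R$. By analytic continuation, (A.3) holds on $\Omega^4$.

Suppose $\partial\Omega\subset E$. Then $\mathbb C\setminus\partial\Omega$ is connected, so it equals $\Omega$, and $Z\subset E$. Take distinct $\theta_n\to\theta_0$ in $S$, on one arc. Since $E$ is locally finite, Hurwitz's theorem shows that $\theta_n$ and $\theta_0$ eventually have the same zeros in any disc. Lemma 4 with $\theta_n'=\theta_0$ now contradicts (A.2).

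So some boundary point of $\Omega$ lies outside $E$. Take a point of $\Omega$ very close to it, and let $w_0$ be a nearest point of $Z$. Then $w_0\notin E$. The midpoint $\zeta_0$ of these two points lies in $\Omega$ and has $w_0$ as its unique nearest point in $Z$. Put $r_0=|w_0-\zeta_0|$.

*Step 5: localization.* By regularity, only finitely many types $\theta_j\in S$ have a zero at $w_0$. Let $M_j$ be the multiplicities and $M$ their maximum. Choose small disjoint compact neighborhoods $\mathcal N_j$ of the $\theta_j$ in $S$. On each of them the zero $w(\theta)$ near $w_0$ has multiplicity $M_j$, and $u^2$ is injective, where $u=1/(w(\theta)-\zeta_0)$. Note that $|u|\le1/r_0$.

Let $c_n(\theta)$ be the Taylor coefficients of $1/D_\theta(0,\cdot)$ at $\zeta_0$. Subtract the principal part at $w(\theta)$ and apply Cauchy's estimate. For some $r_1>r_0$, uniformly in $\theta$,
$$c_n=p_\theta(n)u^n+O(r_1^{-n})\ \text{ on }\mathcal N_j,\qquad c_n=O(r_1^{-n})\ \text{ off }\textstyle\bigcup_j\mathcal N_j .$$
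Here $p_\theta$ is a polynomial of degree exactly $M_j-1$, with continuous coefficients. Define
$$A_n=\sum_{l=0}^{2M-2}(-1)^l\binom{2M-2}{l}c_{n+l}\,c_{n+2M-2-l}.$$
Its main term is $u^{2n+2M-2}$ times the $(2M-2)$-th difference of the polynomial $l\mapsto p_\theta(n+l)p_\theta(n+2M-2-l)$. That difference is zero if $M_j<M$. If $M_j=M$, it is nonzero and free of $n$.

Let $\mathcal N$ be the union of the $\mathcal N_j$ with $M_j=M$. For fixed $k,l\ge0$ we obtain, uniformly on $S$,
$$A_{n+k}\overline{A_{n+l}}=1_{\mathcal N}\,K(\theta)\,u^{2k}\bar u^{2l}\,|u|^{4n}+O\big(n^{M}(r_0^3r_1)^{-n}\big),$$
with $K>0$ continuous. The $\overline{c_n}$ are the Taylor coefficients at $\bar\zeta_0\in\Omega$. So differentiating (A.3) shows that $\nu$ annihilates $gA_{n+k}\overline{A_{n+l}}$ for $g\in\mathcal G$.

Apply Lemma 3 with $\psi=u^2$, $U=|u|^4$ and $(r_0^3r_1)^{-1}<U_1<r_0^{-4}$. Monomials in $\psi$ and $\bar\psi$ have dense span. The fibers of $\psi$ are finite, so Step 2 applies to them. Thus $\nu$ vanishes near each $\theta_j$ with $M_j=M$, contradicting $\theta_j\in S$. ∎

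For Proposition 2 we need a uniform version of Hadamard's asymptotics that allows poles to collide.

Let $S$ be compact. Let $F(\zeta,\theta)$ be continuous on $\mathbb C\times S$, entire in $\zeta$ and positive for real $\zeta$, with $F(0,\theta)=1$. List the reciprocals of its zeros as $u_1,u_2,\dots$ in order of decreasing modulus, padding the list with zeros if necessary. Define a linear functional on polynomials by letting $\mathcal L_\theta(u^n)$ be the $n$-th Taylor coefficient of $1/F$ at $0$. For a polynomial $h$, put
$$H_n=\det\big[\mathcal L_\theta(u^{n+i+j-2}h(u))\big]_{i,j=1}^k .$$

*LEMMA 5. Fix $r,\eta>0$ and let $\bar u_i=\max(|u_i|,1/r)$.*

*(a) Uniformly on $S$, $H_n=O\big(\big[(1+\eta)^k\prod_{i\le k}\bar u_i\big]^n\big)$.*

*(b) Suppose that on a compact $\mathcal N\subset S$ there are exactly $k$ zeros in $|\zeta|\le r$, and that all lie in $|\zeta|\le\kappa r$, with $\kappa<1$. Then, uniformly on $\mathcal N$,*
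$$H_n=K(\theta)\prod_{i\le k}h(u_i)u_i^n+O\Big(\Big[\kappa(1+\eta)^k\prod_{i\le k}|u_i|\Big]^n\Big),$$
*where $K$ is real, continuous, nowhere zero and independent of $h$.* ∎

**Proof of Lemma 5.** Let $p_i(u)=\prod_{l<i}(u-u_l)$ and $q_j(u)=\prod_{j<l\le k}(u-u_l)$. Each family is a monic basis of the polynomials of degree below $k$. Row and column operations therefore give $H_n=\pm\det[e_{ij}]$, with a sign that depends only on $k$. Here
$$e_{ij}=\mathcal L_\theta(u^nhp_iq_j)=\frac1{2\pi\mathrm i}\oint\frac{(hp_iq_j)(1/\zeta)}{\zeta^{n+1}F(\zeta,\theta)}\,d\zeta ,$$
and the integral is over a small circle around $0$.

(a) Locally in $\theta$, choose $r'>r$ with no zero on $|\zeta|=r'$. Factor $F$ as $F^\circ\prod_{|u_l|>1/r'}(1-u_l\zeta)$, where $F^\circ$ is continuous and has no zeros in $|\zeta|\le r'$.

The factor $p_i(1/\zeta)$ cancels the zeros with $l<i$. So the contour can be moved to $|\zeta|=1/((1+\eta)\bar u_i)$. On it, $|1-u_l\zeta|\ge\eta/(1+\eta)$ for $l\ge i$. Hence $e_{ij}=O([(1+\eta)\bar u_i]^n)$, uniformly by compactness. Multiplying over rows gives (a).

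(b) Write $F=F^\circ\prod_{l\le k}(1-u_l\zeta)$, where $F^\circ$ has no zeros in $|\zeta|\le r$. Move the contour to $|\zeta|=r$.

If $i>j$, then $p_iq_j$ cancels all $k$ zeros, so $e_{ij}=O(r^{-n})$. If $i=j$, one simple pole remains, even when zeros coincide. Its residue gives
$$e_{ii}=u_i^{n+k-1}h(u_i)/F^\circ(1/u_i)+O(r^{-n}).$$
Every permutation other than the identity uses an entry with $i>j$. Since $1/r\le\kappa|u_i|$, the row bounds from (a) give the expansion with
$$K=\pm\prod_{i\le k}u_i^{k-1}/F^\circ(1/u_i).$$
This expression is symmetric in the zeros, which come in conjugate pairs. So $K$ is continuous and real. ∎

**Proof of Proposition 2.**

*Step 1: finitely many poles almost determine the type.* Enumerate the pairs $(x,e)\in\mathcal X\times\mathbb Q^q$ as $(x^\ell,e^\ell)$, $\ell\ge1$. Set
$$F_\ell(\zeta,\theta)=D_\theta(x^\ell,\zeta e^\ell)/D_\theta(x^\ell,0).$$
Say that two types are *$n$-equivalent* if they have the same $m$ and, for each $\ell\le n$, the same zeros of $F_\ell$ in $|\zeta|\le n$. We claim that for each $\theta_0\in\Theta$ there is an $n$ such that no two distinct types within $1/n$ of $\theta_0$ are $n$-equivalent.

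Suppose not, and take $n$-equivalent types $\theta_n\ne\theta_n'$ converging to $\theta_0$. Put $\epsilon_n=|\theta_n-\theta_n'|$. By Lemma 1, each difference $G_{\theta_0}(y,x,\cdot)-G_{\theta_0}(j,x,\cdot)$ is bounded, analytic and nonconstant. For $e$ in a dense open set, these differences all take different values at $e$ and at $0$. For such $e$, the nonpolynomial condition of Lemma 4 holds.

Hence $(\tau_{\theta_n}-\tau_{\theta_n'})/\epsilon_n\to0$ on a dense set of real $z$. The complex bound in Lemma 1(i) makes these quotients locally equicontinuous, so they tend to zero at every real $z$. Next,
$$|\ln D_{\theta_n}-\ln D_{\theta_n'}|\le\max_y|\tau_{\theta_n}-\tau_{\theta_n'}|\le C\epsilon_n(1+|z|).$$
Dominated convergence therefore gives $(G_{\theta_n}-G_{\theta_n'})/\epsilon_n\to0$.

Along a subsequence, $(\theta_n-\theta_n')/\epsilon_n$ converges to a unit vector $(\dot a,\dot b,\dot\delta,0)$. Differencing (3) and passing to the limit yields
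$$0=\dot a(y,x)+\dot b(y)'z+\dot\delta\,G_{\theta_0}(y,x,z).$$
As in Lemma 1(iii), this forces $\dot a=0$, $\dot b=0$ and $\dot\delta=0$. The contradiction proves the claim.

Cover $\Theta$ by finitely many of these neighborhoods, say $n_0$, and let $B$ be the largest associated $n$. Each $B$-equivalence class then has at most $n_0$ elements. Let $L_0$ be the largest total number of zeros of $F_1,\dots,F_B$ in $|\zeta|\le B+1$, over $\theta\in\Theta$. It is finite by Hurwitz's theorem and compactness. Put $L=L_0+n_0-1$.

*Step 2: a choice history.* From state $0$, one can reach $x$, choose $y$ and return to $0$ in at most $\bar d+2$ periods. So there is a history of length
$$n^*=1+(\bar d+2)(J+1)|\mathcal X|L$$
in which each pair $(y,x)$ occurs at least $L$ times. We show that every $\Theta_m$ is $n^*$-complete. Lemma 2 then gives the result.

Suppose $\nu\ne0$ satisfies (5). Multiply $\nu$ by the positive function $\prod_tP_\theta(y_t|x_t,0)$ along this history, and call the result $\nu$ again. Setting unused covariates to zero shows that $\nu$ annihilates every product of at most $L$ functions of the form
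$$p_\theta(y,x,z)=P_\theta(y|x,z)/P_\theta(y|x,0).$$
These functions include $1/F_\ell(\zeta,\theta)$ for real $\zeta$. Taylor coefficients of $1/F_\ell$ at $0$ are uniform limits of finite differences, so they may also be used as factors.

The functions $p_\theta$ separate the points of $\Theta_m$. Indeed, if $p_\theta=p_{\theta'}$, then $P_\theta(y|x,\cdot)=c_yP_{\theta'}(y|x,\cdot)$ for constants $c_y$. Summing over $y$ gives $\sum_y(c_y-1)e^{\tau_{\theta'}(y,x,\cdot)}=0$. These exponentials have distinct growth rates along a generic line, so every $c_y=1$. Lemma 1(iii) then gives $\theta=\theta'$.

Let $\mathcal G$ be the span of products of at most $n_0-1$ of these functions. By Lagrange interpolation, no nonzero measure on at most $n_0$ types annihilates $\mathcal G$.

*Step 3: choice of radii.* Let $S$ be the support of $\nu$, and let $u_{\ell i}(\theta)$ be the ordered reciprocal zeros of $F_\ell$. For $s\in\mathbb R^B$, define
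$$\Phi(s,\theta)=\sum_{\ell\le B}\sum_i\big(s_\ell+\ln|u_{\ell i}(\theta)|\big)^+,\qquad\Phi^*(s)=\max_{\theta\in S}\Phi(s,\theta).$$
The function $\Phi$ is continuous, and it is convex in $s$. So $\Phi^*$ is convex and differentiable almost everywhere. Fix a point of differentiability with $r_\ell=e^{s_\ell}\in(B,B+1)$ for all $\ell$. Let $S^*$ be the set of maximizers at this point.

For $\theta\in S^*$, every subgradient of $\Phi(\cdot,\theta)$ at $s$ is a subgradient of $\Phi^*$, and so equals $\nabla\Phi^*(s)$. The left and right derivatives of $\Phi(\cdot,\theta)$ in $s_\ell$ count the zeros of $F_\ell$ in the open and closed discs of radius $r_\ell$. Hence all types in $S^*$ have the same number $k_\ell$ of zeros in the open disc, and none on its boundary. Also $\sum_\ell k_\ell\le L_0$.

By Hurwitz's theorem, there are a compact neighborhood $\mathcal N$ of $S^*$ in $S$ and a $\kappa<1$ such that the hypothesis of Lemma 5(b) holds for every $\ell$. Define
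$$U(\theta)=\prod_{\ell\le B}\prod_{i\le k_\ell}\max(|u_{\ell i}|,1/r_\ell).$$
Then $U\le e^{\Phi(s,\theta)}\prod_\ell r_\ell^{-k_\ell}$, with equality on $S^*$. So $U$ attains its maximum $U^*$ on $S^*$, and $\sup_{S\setminus\mathcal N}U<U^*$. On $\mathcal N$ we have $U=\prod_\ell\prod_{i\le k_\ell}u_{\ell i}$, because the zeros are nonreal and come in conjugate pairs.

*Step 4: localization.* For real polynomials $h_\ell$, let $H_{\ell,n}$ be the determinant of Lemma 5 with size $k_\ell$. It equals $1$ if $k_\ell=0$. The product $\prod_\ell H_{\ell,n}$ is a linear combination of products of at most $L_0$ Taylor coefficients. By Step 2,
$$\int g\prod_{\ell\le B} H_{\ell,n}\,d\nu=0\qquad(g\in\mathcal G).$$
Apply Lemma 5(b) on $\mathcal N$ and Lemma 5(a) off $\mathcal N$, with $\eta$ small. There is a $U_1\in(0,U^*)$, independent of $g$ and the $h_\ell$, such that
$$\int_{\mathcal N}\Big[\prod_\ell\prod_{i\le k_\ell}h_\ell(u_{\ell i})\Big]\,g\,K\,U^n\,d\nu=O(U_1^n),$$
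where $K$ is real, continuous and nowhere zero.

Let $\psi(\theta)$ collect the coefficients of the real polynomials $\prod_{i\le k_\ell}(t-u_{\ell i})$, $\ell\le B$. The bracketed expressions are real polynomials in $\psi$. They are closed under multiplication and include the constant $1$. They also separate the values of $\psi$, as one sees by taking $h_\ell(u)=t-u$ for one $\ell$ and $1$ for the others. By the Stone–Weierstrass theorem their span is dense.

Since $r_\ell>B$, each fiber of $\psi$ lies in one $B$-equivalence class and has at most $n_0$ points. Lemma 3 shows that $\nu$ vanishes on $\mathcal N\cap\{U>U_1\}$. This set is a neighborhood of $S^*$ in the support of $\nu$, which is a contradiction. ∎

**Proof of Proposition 3.** Let $\mu_0$ be the true distribution. Almost surely $\rho(\widehat{\mathbb P}_N,\mathbb P_{\mu_0})\to0$, and hence $\rho(\mathbb P_{\widehat\mu_N},\mathbb P_{\mu_0})\to0$. The marginal laws of $(x_1,z_1)$ therefore converge. Since $\Theta$ is compact, $\{\widehat\mu_N\}$ is tight.

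The map $\mu\mapsto\mathbb P_\mu$ is weakly continuous by Lemma 1(i). Every limit point of $\widehat\mu_N$ thus generates $\mathbb P_{\mu_0}$, and it equals $\mu_0$ by Proposition 2. ∎
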